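\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\widehat{T}}

\begin{document}

\title[Convergence of ergodic series]{Sharp conditions for the almost everywhere convergence of ergodic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an ergodic transformation with transfer operator $\T$. If $\sum a_nf(T^nx)$ converges almost everywhere for all square summable $(a_n)$, then $f$ has a bounded spectral density. We prove the converse when the correlations of $f$ with every function of $L^q$, for some $q<2$, are square summable, and we find the optimal Orlicz form of this hypothesis. In particular $\|\T^nf\|_p=O(n^{-1/2})$ with $p>2$ is enough, and no slower rate is. For every $p\in[2,\infty]$ and every rate of decay of $\|\T^nf\|_p$ we determine the exact Weyl multiplier. We also give necessary and sufficient conditions for divergence when $(a_n)$ is not square summable. These results extend theorems of Fan and of Cuny and Fan.
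\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\B,\mu,T)$ be a probability preserving dynamical system and let $f\in L^2(\mu)$. We study the almost everywhere (a.e.) convergence of the ergodic series
\begin{equation}\label{ES}
\sum_{n=0}^\infty a_nf(T^nx).
\end{equation}
As in \cite{Fan}, $\{f\circ T^n\}$ is a \emph{convergence system} if \eqref{ES} converges a.e. for every $a=(a_n)\in\ell^2$. It is an \emph{exact convergence system} if, in addition, \eqref{ES} converges a.e. for no other $a$. Write $\|a\|$ for the $\ell^2$-norm and
\[
S_N(f,a)=\sum_{n<N}a_nf\circ T^n,\qquad S^*(f,a)=\sup_N|S_N(f,a)|.
\]
When $a$ is finite, that is, finitely supported, $S(f,a)$ denotes the whole sum. Let $A(f)\le\infty$ be the best constant in $\|S(f,a)\|_2\le A(f)\|a\|$. The system is \emph{quasi-orthogonal} if $A(f)<\infty$, and it is a \emph{Riesz system} if moreover $\|S(f,a)\|_2\ge c\|a\|$ for some $c>0$. By \cite[Theorem 1.2]{Fan}, quasi-orthogonality means that $f$ has a bounded spectral density.

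Put $\B^i=T^{-i}\B$, $\B^\infty=\bigcap_i\B^i$, $\E^i=\E(\,\cdot\,|\B^i)$ and $d_i=\E^i-\E^{i+1}$. The transfer operator $\T$ is defined by $\E^1\phi=(\T\phi)\circ T$.

Fan \cite[Theorem 1.1]{Fan} proved that $\{f\circ T^n\}$ is a convergence system if $\E^\infty f=0$ and $\sum\|d_if\|_\infty<\infty$. Cuny and Fan \cite[Theorems B and E]{CF} weakened this to Hannan's condition
\begin{equation}\tag{D}
\E^\infty f=0,\qquad D(f):=\sum_{i=0}^\infty\|d_if\|_2<\infty,
\end{equation}
which holds when $\sum\|\T^nf\|_2/\sqrt n<\infty$. To our knowledge this is the best known result. Outside it one has the Rademacher--Menshov theorem, by which a quasi-orthogonal series converges a.e. if $\sum|a_n|^2\log^2n<\infty$ (see \cite{KSZ,KS}). Gaposhkin \cite{G75} obtained sharp results of this kind for weakly stationary sequences with a given decay of covariances.

Condition (D) forces quasi-orthogonality, and it does so without using any cancellation. But quasi-orthogonality is necessary in any case (Lemma \ref{nec}). The natural question is therefore when it is also sufficient.

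Call $\Psi:[0,\infty)\to[0,\infty)$ a \emph{gauge} if $t\mapsto\Psi(\sqrt t)$ is convex and strictly increasing, $\Psi(0)=0$ and $\Psi(1)=1$. Let $\|\phi\|_\Psi=\inf\{s>0:\E\Psi(|\phi|/s)\le1\}$. We consider the condition
\begin{equation}\tag{C$_\Psi$}
\Big\|\sum_na_n\T^nf\Big\|_\Psi\le H\|a\|\quad\text{for all finite }a,
\end{equation}
and write (C$_p$) when $\Psi(t)=t^p$. By duality, $f\in L^p$ satisfies (C$_p$) if and only if
\[
\sum_{n=0}^\infty\Big|\int f\cdot\phi\circ T^n\,d\mu\Big|^2<\infty\quad\text{for every }\phi\in L^{p/(p-1)}(\mu).
\]
Quasi-orthogonality implies (C$_2$), by \eqref{shift} below. Our main theorem asks for slightly more.

\begin{theorem}\label{main}
Let $T$ be ergodic and $f=g+h$, where $g$ satisfies {\rm(D)} and $h$ satisfies {\rm(C$_\Psi$)} for a gauge with
\begin{equation}\label{int}
\int_1^\infty\frac{dt}{\sqrt{\Psi(t)}}<\infty .
\end{equation}
\begin{itemize}
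\item[(i)] If $a\in\ell^2$ and \eqref{ES} converges in $L^1$, then it converges a.e. There is a constant $C$ such that, for all finite $a$,
\[
\|S^*(f,a)\|_2\le4\|S(f,a)\|_2+C\|a\|.
\]
\item[(ii)] $\{f\circ T^n\}$ is a convergence system if and only if it is quasi-orthogonal.
\item[(iii)] It is an exact convergence system if and only if it is quasi-orthogonal and $\|S(f,a)\|_1\ge c\|a\|$ for some $c>0$ and all finite $a$. When $h=0$, this holds if and only if it is a Riesz system.
\end{itemize}
\end{theorem}

The case $h=0$ contains the convergence results of \cite{Fan,CF} quoted above; the main novelty is the term $h$. Condition \eqref{int} holds for $L^p$ when $p>2$, and for $L^2\log^\gamma L$ when $\gamma>2$. We shall see that (C$_p$) follows from $\|\T^nh\|_p=O(n^{-1/2})$, hence from $\E^\infty h=0$ and $\|d_ih\|_p=O(1/i)$. For instance, let $T$ be the doubling map $x\mapsto2x \bmod 1$ with Lebesgue measure and let $\xi_i=\xi_0\circ T^i$ be the Rademacher functions. Then $f=\sum_{i\ge1}\xi_i\xi_{2i}/i$ generates an orthogonal system to which the theorem applies, while (D) fails.

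One would like to have (ii) with no hypothesis on $f$. This is false, and \eqref{int} is exactly the right condition.

\begin{theorem}\label{orlicz}
Let $\Psi$ be a gauge for which \eqref{int} fails. For the doubling map there are $f$ satisfying {\rm(C$_\Psi$)} and $a\in\ell^2$ such that $\{f\circ T^n\}$ is a Riesz system and $S^*(f,a)=\infty$ a.e.
\end{theorem}

We next treat all rates of decay. Since $\|\T^nf\|_p$ is non-increasing, it is enough to consider positive non-increasing rates $(r_n)_{n\ge1}$. Define
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda_2(n)&=1+\sum_{m=1}^n\frac{\min(1,m^{1/2}r_m)}{m},\\
\Lambda_p(n)&=\log\Big(e+\max_{m\le n}m^{1/2}r_m\Big)\qquad(2<p\le\infty).
\end{aligned}
\end{equation}

\begin{theorem}\label{weyl}
Let $2\le p\le\infty$ and let $v_n\ge1$ be non-decreasing.
\begin{itemize}
\item[(i)] Suppose $\Lambda_p(n)^2=O(v_n)$. In any system, if $f\in L^p$, $\|\T^nf\|_p=O(r_n)$ and $A(f)<\infty$, then \eqref{ES} converges a.e. whenever $\sum|a_n|^2v_n<\infty$.
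\item[(ii)] Otherwise there are, for the doubling map, $f\in L^p$ with $\|\T^nf\|_p=O(r_n)$ and $a$ with $\sum|a_n|^2v_n<\infty$ such that $\{f\circ T^n\}$ is a Riesz system and $S^*(f,a)=\infty$ a.e.
\end{itemize}
\end{theorem}

Thus $\Lambda_p^2$ is the exact Weyl multiplier. A constant rate gives back the Rademacher--Menshov theorem. At the rate $n^{-1/2}$ no multiplier is needed if $p>2$, whereas the full factor $\log^2n$ is needed if $p=2$. At the rate $n^{-1/2}\log^\gamma n$ with $\gamma>0$ and $p>2$, the multiplier is $(\log\log n)^2$.

\begin{corollary}\label{table}
Consider all ergodic systems and all $f\in L^p$ with $\E^\infty f=0$ obeying one of the two bounds in the left column below. Quasi-orthogonality characterizes the convergence systems in this class if and only if $(r_n)$ satisfies the corresponding condition:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
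\hline
 & $p=2$ & $2<p\le\infty$\\
\hline
$\|\T^nf\|_p=O(r_n)$ & $\sum r_n/\sqrt n<\infty$ & $r_n=O(n^{-1/2})$\\
$\|d_nf\|_p=O(r_n)$ & $\sum r_n<\infty$ & $r_n=O(1/n)$\\
\hline
\end{tabular}
\end{center}
\end{corollary}

Sufficiency in the column $p=2$ is due to Cuny and Fan. We do not determine the admissible non-monotone majorants of $\|d_nf\|_p$.

We turn to divergence. Under hypotheses in $L^p$ with $p>2$, Cuny and Fan show that for a Riesz system and $a\notin\ell^2$ the series diverges on a set of positive measure, and they leave open whether it diverges a.e. For ergodic series the answer depends on the tail $\sigma$-field.

\begin{theorem}\label{div}
Let $T$ be ergodic with $\B^1\ne\B$ modulo $\mu$. The following are equivalent.
\begin{itemize}
\item[(a)] $T$ is lightly mixing on $\B^\infty$, that is, $\liminf_n\mu(E\cap T^{-n}F)>0$ for all $E,F\in\B^\infty$ of positive measure.
\item[(b)] If $f$ satisfies {\rm(D)}, $\{f\circ T^n\}$ is a Riesz system and $a\notin\ell^2$, then $S^*(f,a)=\infty$ a.e.
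\end{itemize}
If {\rm(a)} fails, there are a bounded $f\neq0$ with $\T f=0$ and $a\notin\ell^2$ such that \eqref{ES} converges on a set of positive measure.
\end{theorem}

Condition (a) holds if $T$ is mixing, and in particular if $\B^\infty$ is trivial. In the arXiv version of \cite[Theorem 1.1]{Fan}, a.e. divergence is asserted under ergodicity alone. This needs correction, because $\{S^*=\infty\}$ is a tail event which need not be invariant. Take $T(x,y)=(2x,y+1)$ on $\mathbb T\times\mathbb Z/2\mathbb Z$, $f=\xi_0(x)1_{\{y=0\}}$, and let $a$ be the indicator of the even integers. The series then vanishes on $\{y=1\}$.

The proof in \cite{Fan} applies the Erd\H os--Stechkin--Gaposhkin maximal inequality (see also \cite{Moricz}) to a Khintchine inequality in $L^4$. We first remove a reverse martingale, which needs only an $L^2$ bound, and then apply the idea of that inequality to the remainder. The decomposition \eqref{dec} is known (see \cite[Proposition 1]{PP}), and the dyadic treatment of conditional expectations is modelled on \cite{PU,MP}. Our counterexamples are stationary versions of Menshov's. They use the adaptive choice of subintervals familiar from the divergent rearrangements of the Haar system of Ul'yanov and Olevskii (see \cite{KS}).

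Section 2 proves parts (i) and (ii) of Theorem \ref{main}. Section 3 proves part (iii) and Theorem \ref{div}. Section 4 gives the upper bound for Weyl multipliers, with an application to lacunary series. The counterexamples are constructed in Section 5.

\section{Almost everywhere convergence}

\subsection{Preliminary lemmas}
For $n\le i$ we have
\begin{equation}\label{shift}
\E^i(\phi\circ T^n)=(\E^{i-n}\phi)\circ T^n=(\T^{i-n}\phi)\circ T^i.
\end{equation}
Let $\M\phi=\sup_N\E^N|\phi|$. Doob's inequalities read $\mu(\M\phi>\lambda)\le\|\phi\|_1/\lambda$ and $\|\M\phi\|_p\le\frac p{p-1}\|\phi\|_p$. We also use Burkholder's inequality in the form $\|\sum\phi_i\|_p^2\le C_p\sum\|\phi_i\|_p^2$, valid for reverse martingale differences when $2\le p<\infty$.

Let $a$ be finite, $S=S(f,a)$ and $S_N=S_N(f,a)$. Since $S-S_N$ is $\B^N$-measurable,
\begin{equation}\label{dec}
S_N=S-\E^NS+\E^NS_N.
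\end{equation}
Call $Z\ge0$ a \emph{majorant} for $(f,a)$ if $|\E^NS_N|\le\E^NZ$ for all $N$. In that case
\begin{equation}\label{max}
S^*\le2\M S+\M Z,\qquad \|S^*\|_2\le4\|S\|_2+2\|Z\|_2.
\end{equation}

\begin{lemma}\label{key}
Suppose that $f$ satisfies {\rm(C$_\Psi$)} for sequences supported in $[0,n]$. Let $a$ be such a sequence with $\|a\|=1$. Then $(f,a)$ has a majorant $Z=\sum_{j\ge0}Z_j$ with $Z_j\ge0$,
\[
\E\Psi(2^{j/2}Z_j/H)\le2^j,\qquad
\|Z_j\|_2\le\min\big(A(f),\,H2^{-j/2}\Psi^{-1}(2^j)\big).
\]
\end{lemma}

\begin{proof}
Put $t_k=\sum_{i<k}|a_i|^2$. For a dyadic interval $J\subset[0,1)$ define a sequence $a^J$ by
\[
a^J_k=a_k\,\frac{|J\cap[t_k,t_{k+1})|}{|a_k|^2},
\]
with $a_k^J=0$ if $a_k=0$. Then $|a_k^J|^2\le|J\cap[t_k,t_{k+1})|$, so $\|a^J\|^2\le|J|$. Let $e=e(J)$ be the last index in the support of $a^J$, and set
\[
Y_J=\E^{e}S(f,a^J)=\Big(\sum_{k\le e}a_k^J\,\T^{e-k}f\Big)\circ T^{e},\qquad
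Z_j=\max_{|J|=2^{-j}}|Y_J|.
\]
The interval $[0,t_N)$ is a disjoint union of dyadic intervals $J$, at most one of each length. For these $J$ we have $e(J)<N$ and $\sum_Ja^J=a1_{[0,N)}$. Hence $\E^NS_N=\sum_J\E^NY_J$, and $Z$ is a majorant.

By hypothesis $\|Y_J\|_\Psi\le H|J|^{1/2}$. Summing over the $2^j$ intervals of length $2^{-j}$ gives the first estimate. Jensen's inequality for $\Psi(\sqrt{\,\cdot\,})$ then gives $\Psi(2^{j/2}\|Z_j\|_2/H)\le2^j$. Finally $\|Z_j\|_2^2\le\sum_J\|Y_J\|_2^2\le A(f)^2$.
\end{proof}

We say that a family of functions is \emph{uniformly square integrable} (u.s.i.) if the squares of their moduli are uniformly integrable. This property is preserved under finite sums and under uniform approximation in $L^2$.

\begin{lemma}\label{usi}
Let $a$ range over the finite sequences of norm $1$, and let $f=g+h$ be as in Theorem \ref{main}. Then $\{S^*(g,a)\}$ is u.s.i., and there is a u.s.i. family $\{Z(a)\}$ of majorants for $(f,a)$.
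\end{lemma}

\begin{proof}
If $u=d_iu$, the functions $u\circ T^n$ are reverse martingale differences and $S_N(u,a)=S(u,a)-\E^{N+i}S(u,a)$. Hence $\|S^*(u,a)\|_q\le C\|u\|_q$ for $q=2,4$. Since $g=\sum d_ig$, we get $\|S^*(g,a)\|_2\le CD(g)$. We can make $D(g-g')$ arbitrarily small with $g'=\sum_{i\le m}d_iu_i$ and $u_i$ bounded. The family $\{S^*(g',a)\}$ is bounded in $L^4$, so $\{S^*(g,a)\}$ is u.s.i. Also $S^*(g,a)$ is a majorant for $(g,a)$.

Apply Lemma \ref{key} to $h$. By Fubini's theorem and \eqref{int},
\[
\sum_{j\ge0}2^{-j/2}\Psi^{-1}(2^j)\le C\int_1^\infty\frac{\Psi^{-1}(u)}{u^{3/2}}\,du
=2C\int_0^\infty\min\big(1,\Psi(t)^{-1/2}\big)\,dt<\infty.
\]
So $\sum_jZ_j$ converges in $L^2$, uniformly in $a$. The ratio $\Psi(t)/t^2$ is non-decreasing and, by \eqref{int}, unbounded. The first estimate of Lemma \ref{key} therefore shows that each $Z_j$ ranges over a u.s.i. family. Take $Z(a)=S^*(g,a)+\sum_jZ_j$.
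\end{proof}

The next lemma uses the randomization argument of Stein \cite{Stein}.

\begin{lemma}\label{nec}
If $T$ is ergodic and $\{f\circ T^n\}$ is a convergence system, then $A(f)<\infty$.
\end{lemma}

\begin{proof}
The continuous linear maps $a\mapsto S_N(f,a)$ from $\ell^2$ to $L^0(\mu)$ converge pointwise, so they are equicontinuous by the Banach--Steinhaus theorem. Thus there is $\lambda$ such that
\begin{equation}\label{BS}
\mu(|S(f,a)|>\lambda\|a\|)\le1/16\quad\text{for all finite }a.
\end{equation}
Let $b$ be finite with $\|b\|=1$, let $F=S(f,b)$, and suppose $\|F\|_2>8\lambda$. Let $\tau$ be the right shift on sequences and let $\varepsilon_k$ be independent random signs. Put
\[
a=m^{-1/2}\sum_{k<m}\varepsilon_k\tau^kb,\qquad V^2=\frac1m\sum_{k<m}|F|^2\circ T^k.
\]
Then $S(f,a)=m^{-1/2}\sum_{k<m}\varepsilon_kF\circ T^k$. The mean of $\|a\|^2$ is $1$, so $\|a\|>4$ with probability at most $1/16$. For each $x$, the Paley--Zygmund inequality gives $|S(f,a)(x)|\ge V(x)/2$ with probability at least $3/16$. By the ergodic theorem, $\mu(V>8\lambda)>1/2$ for large $m$. Hence $|S(f,a)|>4\lambda\ge\lambda\|a\|$ on a set of product measure greater than $1/16$. This contradicts \eqref{BS}, so $A(f)\le8\lambda$.
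\end{proof}

\subsection{Proof of Theorem \ref{main} (i) and (ii)}
The inequality in (i) follows from \eqref{max} and Lemma \ref{usi}. Applying \eqref{max} to $a1_{[m,n)}$, we obtain
\[
\mu\Big(\max_{m\le N\le n}|S_N-S_m|>3\lambda\Big)\le\frac{\|S_n-S_m\|_1}{\lambda}+\frac C{\lambda^2}\sum_{k\ge m}|a_k|^2 .
\]
Suppose that $a\in\ell^2$ and that the series converges in $L^1$. Letting $n\to\infty$ and then $m\to\infty$ shows that $(S_N)$ is a.e. a Cauchy sequence. This proves (i).

If $A(f)<\infty$, the series converges in $L^2$ for all $a\in\ell^2$, hence a.e. by (i). The converse is Lemma \ref{nec}. \qed

\medskip
Under (C$_p$) with $2<p<\infty$, Lemma \ref{key} gives $\|Z_j\|_p\le H2^{j/p-j/2}$. So in this case we also have $\|S^*(f,a)\|_p\le C_p(\|S(f,a)\|_p+H\|a\|)$.

\section{Riesz systems and divergence}

In this section $f$ is fixed and omitted from the notation.

\subsection{Proof of Theorem \ref{main} (iii)}
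Suppose that $A(f)<\infty$ and $\|S(b)\|_1\ge c\|b\|$. By the Cauchy--Schwarz inequality,
\[
\mu(|S(b)|>c/2)\ge c^2/(4A(f)^2)\qquad\text{whenever }\|b\|\ge1.
\]
A sequence $a\notin\ell^2$ splits into consecutive finite blocks of norm at least $1$. Its series therefore does not converge even in measure. Together with (ii), this shows that the system is an exact convergence system.

Conversely, an exact convergence system is quasi-orthogonal by (ii). Suppose that the lower bound fails. Choose finite sequences $b^k$ with $\|b^k\|=1$ and $\|S(b^k)\|_1\le4^{-k}$, so that $\mu(\M S(b^k)>2^{-k})\le2^{-k}$. By Doob's inequality and Lemma \ref{usi},
\[
\omega(\lambda):=\sup_{\|b\|=1}\lambda^2\mu(\M Z(b)>\lambda)
\le16\sup_{\|b\|=1}\E\big(Z(b)^21_{\{Z(b)>\lambda/2\}}\big)\longrightarrow0
\]
as $\lambda\to\infty$. Choose integers $m_j\ge1$ with $j^2\omega(\sqrt{m_j}/j)\le2^{-j}$. Divide the indices $k$ into consecutive groups of sizes $m_1,m_2,\dots$, and put $c_k=m_j^{-1/2}$ on the $j$-th group. Then $\sum c_k^2=\infty$, and the sum of $\mu(c_k\M Z(b^k)>1/j)$ over the $j$-th group is at most $2^{-j}$.

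Let $a\notin\ell^2$ be the concatenation of the sequences $c_kb^k$, the $k$-th starting at position $n_k$. By \eqref{max} and the Borel--Cantelli lemma, $c_kS^*(b^k)\circ T^{n_k}\to0$ a.e. Also $\sum_kc_k|S(b^k)|\circ T^{n_k}<\infty$ a.e. So \eqref{ES} converges a.e., a contradiction.

If $h=0$, Lemma \ref{usi} shows that $A(f)<\infty$ and that $\{S(b):\|b\|=1\}$ is u.s.i. Since
\[
\|S\|_2^2\le\lambda\|S\|_1+\E\big(|S|^21_{\{|S|>\lambda\}}\big),
\]
the lower bounds in $L^1$ and in $L^2$ are then equivalent. \qed

\subsection{Proof of Theorem \ref{div}}
Assume (a), and let $f$ and $a$ be as in (b), with $\|S(b)\|_2\ge c\|b\|$. Suppose that the set $E=\{S^*(a)<\infty\}\in\B^\infty$ has positive measure. Split $a$ into consecutive blocks whose norms tend to infinity, and normalize them. We get unit sequences $b^k$, with supports going to infinity, such that $S(b^k)\to0$ a.e. on $E$. By Lemma \ref{usi},
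\begin{equation}\label{zero}
\int_E|S(b^k)|^2\,d\mu\to0.
\end{equation}

Write $d_if=\phi_i\circ T^i$, where $\phi_i=d_0(\T^if)$. For a finite unit sequence $b$ put $\psi_m=\sum_{i\le m}b_{m-i}\phi_i$. Then $S(b)=\sum_m\psi_m\circ T^m$ is a sum of reverse martingale differences. Since $E\in\B^\infty$,
\[
\int_E|S(b)|^2d\mu=\sum_m\|1_E\cdot\psi_m\circ T^m\|_2^2,\qquad \sum_m\|\psi_m\|_2^2\ge c^2.
\]
Choose $\delta_i>0$ with $\Delta=\sum\delta_i<\infty$ and $\|\phi_i\|_2/\delta_i\to0$. The closed absolutely convex hull $\mathcal K$ of $\{\phi_i/\delta_i\}$ is compact in $L^2$. With $u_m=\sum_i|b_{m-i}|\delta_i$, we have $\psi_m\in u_m\mathcal K$ and $\sum u_m^2\le\Delta^2$. Put $\epsilon=c/(2\Delta)$. The indices $m$ with $\|\psi_m\|_2<\epsilon u_m$ contribute at most $c^2/4$ to $\sum\|\psi_m\|_2^2$.

For $\psi\ne0$, the quantity
\[
\|1_E\cdot\psi\circ T^m\|_2^2=\int_E(\E^\infty|\psi|^2)\circ T^m\,d\mu
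\]
has a positive lower limit, by (a). The seminorms $\psi\mapsto\|1_E\cdot\psi\circ T^m\|_2$ are $1$-Lipschitz. By compactness there are $\kappa>0$ and $m_0$ such that $\|1_E\cdot\psi\circ T^m\|_2\ge\kappa\|\psi\|_2$ for all $m\ge m_0$ and all $\psi\in\mathcal K$ with $\|\psi\|_2\ge\epsilon$. Hence $\int_E|S(b)|^2d\mu\ge\frac34\kappa^2c^2$ whenever $b$ is supported in $[m_0,\infty)$. This contradicts \eqref{zero} and proves (b).

Now suppose that (a) fails for the sets $E$ and $F$. Since $\B^1\ne\B$, there is a bounded $u\ne0$ with $\E^1u=0$. By ergodicity, $f=u1_{T^{-j}F}\ne0$ for some $j$. As $T^{-j}F\in\B^1$, we have $\T f=0$. So $f$ satisfies (D), and $\{f\circ T^n\}$ is orthogonal, hence a Riesz system. Choose $n_1<n_2<\cdots$ with $\mu(E\cap T^{-n_k-j}F)\le2^{-k}$. At almost every point of $E$, the series $\sum_kf\circ T^{n_k}$ has only finitely many non-zero terms. \qed

\section{Decay of the transfer operator}

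\subsection{Two estimates}

\begin{lemma}\label{hankel}
Let $2\le p<\infty$ and suppose $\|\T^mf\|_p\le w(m+1)^{-1/2}$ for $0\le m\le n$. Then {\rm(C$_p$)} holds with $H=C_pw$ for sequences supported in $[0,n]$.
\end{lemma}

\begin{proof}
Recall that $\|\T^mf\|_p=\|\E^mf\|_p$. By the Cauchy--Schwarz inequality,
\[
\Big\|\sum_{m\le n}a_m\T^m\E^nf\Big\|_p\le w\|a\|.
\]
Replacing $f$ by $f-\E^nf$ and $w$ by $2w$, we may thus assume that $\E^nf=0$ and that the hypothesis holds for all $m$.

Put $I_k=[2^k-1,2^{k+1}-1)$ and $P_s=\sum_{i\in I_s}d_i$. By \eqref{shift},
\[
x_{m,s}:=\|P_s\T^mf\|_p=\Big\|\sum_{i\in m+I_s}d_if\Big\|_p.
\]
We claim that
\begin{equation}\label{block}
\Big(\sum_{m\in I_k}x_{m,s}^2\Big)^{1/2}\le2w\,2^{-|k-s|/p}.
\end{equation}
For $s\ge k$ this follows from $x_{m,s}\le2w2^{-s/2}$.

Let $s<k$. For disjoint intervals $J$ of integers,
\[
\sum_J\Big\|\sum_{i\in J}d_i\phi\Big\|_p^p\le2^p\|\phi\|_p^p,
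\]
by Riesz--Thorin interpolation between $p=2$ and $p=\infty$. When $m\in I_k$ runs through one residue class modulo $2^s$, the intervals $m+I_s$ are disjoint and lie in $[2^k-1,\infty)$. Taking $\phi=\E^{2^k-1}f$ and summing over the classes, we get
\[
\sum_{m\in I_k}x_{m,s}^p\le2^s(2w2^{-k/2})^p.
\]
H\"older's inequality now gives \eqref{block}.

Let $Y=\sum a_m\T^mf$. Then $\E^nY=0$, so $Y=\sum_sP_sY$. By \eqref{block},
\[
\|P_sY\|_p\le2w\sum_k2^{-|k-s|/p}\|a1_{I_k}\|.
\]
Burkholder's inequality and Young's convolution inequality complete the proof.
\end{proof}

\begin{lemma}\label{whitney}
Let $A(f)<\infty$ and let $a$ be supported in $[0,n]$. Then $(f,a)$ has a majorant $Z$ with
\[
\|Z\|_2\le\Big(A(f)+2\sum_{2^k\le n}\min\big(A(f),2^{k/2}\|\T^{2^k}f\|_2\big)\Big)\|a\|.
\]
\end{lemma}

\begin{proof}
For $I=[l2^k,(l+1)2^k)$ with $l\ge0$, put $Y_I=\E^{(l+2)2^k}S(f,a1_I)$. By \eqref{shift},
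\[
\|Y_I\|_2\le\min\big(A(f),2^{k/2}\|\T^{2^k}f\|_2\big)\|a1_I\|.
\]
Let $W_k=\big(\sum_{|I|=2^k}|Y_I|^2\big)^{1/2}$ and
\[
Z=\max_m|a_mf\circ T^m|+2\sum_{2^k\le n}W_k.
\]
The bound on $\|Z\|_2$ follows, since $\|f\|_2\le A(f)$.

It suffices to check the majorant property for $1\le N\le n+1$. Put $N_k=2^k(\lfloor N/2^k\rfloor-1)$. Then $N_0=N-1$, $N_k\le N-2^k$, and $N_k-N_{k+1}\in\{2^k,2^{k+1}\}$. Also $N_k\le0$ if $2^k>n$. So $[0,N-1)$ is a disjoint union of intervals $I$ as above, with at most two of each length $2^k\le n$, and each of them satisfies $(l+2)2^k\le N$. For these intervals $\E^NS(f,a1_I)=\E^NY_I$. The remaining term $a_{N-1}f\circ T^{N-1}$ is bounded by the maximum in the definition of $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{weyl} (i)}
We first show that
\begin{equation}\label{finite}
\|S^*(f,a)\|_2\le C\Lambda_p(n)\|a\|\qquad\text{if $a$ is supported in }[0,n],
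\end{equation}
with $C$ independent of $n$ and $a$. For $p=2$ this follows from \eqref{max}, Lemma \ref{whitney} and Cauchy condensation.

For $p>2$ we may assume $p<\infty$ and $\|a\|=1$. Lemma \ref{hankel} applies with $w=C\exp\Lambda_p(n)$. Lemma \ref{key} then gives a majorant with
\[
\|Z\|_2\le\sum_{j\ge0}\min\big(A(f),C_pw2^{-j(1/2-1/p)}\big)\le C\Lambda_p(n),
\]
and \eqref{finite} follows from \eqref{max}.

The sets $G_j=\{n\ge1:2^j\le\Lambda_p(n)<2^{j+1}\}$, $j\ge0$, are consecutive intervals. For finite $a$ with $a_0=0$,
\[
S^*(f,a)\le\sum_j|S(f,a1_{G_j})|+\Big(\sum_jS^*(f,a1_{G_j})^2\Big)^{1/2}.
\]
Use quasi-orthogonality and the Cauchy--Schwarz inequality for the first sum, and \eqref{finite} for the second. This yields
\[
\|S^*(f,a)\|_2^2\le C\sum_j4^j\|a1_{G_j}\|^2\le C\sum_n|a_n|^2\Lambda_p(n)^2.
\]
Applying this to the tails of the series proves the a.e. convergence. \qed

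\medskip
We can now prove sufficiency in Corollary \ref{table}. In view of Lemma \ref{nec}, the first row is the case of bounded $\Lambda_p$. In the second row, the case $p=2$ is condition (D). For $p>2$ we may take $p<\infty$, and Burkholder's inequality gives
\[
\|\T^nf\|_p^2\le C_p\sum_{i\ge n}\|d_if\|_p^2=O(1/n).
\]

\subsection{Lacunary series}
Let $\omega_p(f,t)=\sup_{|s|\le t}\|f(\cdot+s)-f\|_p$ for a function $f$ on $\mathbb T$. Refining a theorem of Gaposhkin \cite{G68}, Cuny and Fan \cite[Theorem C]{CF} showed that the lacunary dilates of a function with zero mean form a convergence system if $\sum\omega_2(f,2^{-n})/\sqrt n<\infty$. The modulus $|\log t|^{-1/2}$ lies just outside this condition.

\begin{corollary}
Let $q\ge2$ be an integer. Suppose $\int f=0$ and $\omega_p(f,t)=O(|\log t|^{-1/2})$ as $t\to0$, for some $p>2$. Then $\{f(q^nx)\}$ is a convergence system if and only if it is quasi-orthogonal.
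\end{corollary}

\begin{proof}
For $Tx=qx\bmod1$ we have $\E^nf(x)=q^{-n}\sum_{j<q^n}f(x+jq^{-n})$. Since $\int f=0$,
\[
\E^nf(x)=\sum_{j<q^n}\int_0^{q^{-n}}\big(f(x+jq^{-n})-f(x+jq^{-n}+s)\big)\,ds.
\]
Hence $\|\T^nf\|_p\le\omega_p(f,q^{-n})=O(n^{-1/2})$. Apply Theorem \ref{weyl} (i) and Lemma \ref{nec}.
\end{proof}

\section{Counterexamples for the doubling map}

In this section $T$ is the doubling map. Thus $\B^i=\sigma(\xi_j:j\ge i)$, and $\B^\infty$ is trivial.

\subsection{A finite construction}

\begin{proposition}\label{constr}
Let $K\ge1$ and $\ell=5^K$. There are bounded functions $f_1,\dots,f_K$ and sets $E_1\subset\dots\subset E_K$ with $\mu(E_k)\le5^{k-K}$ that have the following properties, where $C$ is an absolute constant.
\begin{itemize}
\item[(i)] $\T^nf_k=0$ for $n\ge5^k$. For all $n\ge0$,
\[
|\T^nf_k|\le C5^{K/2-k}1_{E_k},\qquad|d_nf_k|\le C5^{K/2-3k/2}1_{E_k}.
\]
\item[(ii)] If $0\le\epsilon_k\le1$ and $f=\sum\epsilon_kf_k$, then $A(f)\le C$.
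\item[(iii)] For such $f$ and for $a=\ell^{-1/2}1_{[0,2\ell)}$,
\[
\mu\Big(S^*(f,a)\ge\frac1{32}\sum_k\epsilon_k\Big)\ge2^{-8}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We work with a two-sided sequence of independent signs $(\xi_i)_{i\in\mathbb Z}$ and its shift $T$. A function of $(\xi_i)_{i\ge0}$ is regarded as a function on $\mathbb T$. All intervals are intervals of integers.

\emph{Markers.} Choose $m$ with $2\ell\le2^m<4\ell$, and put
\[
U=\{\xi_0=-1,\ \xi_1=\dots=\xi_{m-1}=1\},\qquad G=U\setminus\bigcup_{1\le j<\ell}T^{-j}U.
\]
For $j\ge1$, the sets $U$ and $T^{-j}U$ are disjoint or independent. Hence $1/(8\ell)\le\mu(G)\le1/\ell$. Call $s\in\mathbb Z$ a \emph{start} at $x$ if $T^{s+\ell}x\in G$. Distinct starts differ by at least $\ell$.

\emph{Active intervals.} Let $Q$ be an interval of length $5^k$, $1\le k\le K$. Cut it, from left to right, into intervals $Q^0,\dots,Q^4$ of length $b=5^{k-1}$, and set
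\[
c_Q=b^{-1}(1_{Q^0}-1_{Q^2}).
\]
Add up the signs $\xi_i$, $i\in Q^4$, from right to left, stopping when the modulus of the sum is at least $\sqrt b$ or the signs are exhausted. Let $\eta_Q$ be the result divided by $\sqrt b$.

The variable $\eta_Q$ is symmetric, $|\eta_Q|\le2$, and its reverse martingale differences are bounded by $b^{-1/2}$. Let $\sigma$ be the number of signs used. Then $\E\eta_Q^2=\E\sigma/b\ge\mu(\sigma=b)$, and also $\E\eta_Q^2\ge\mu(\sigma<b)$. So $\E\eta_Q^2\ge1/2$, which gives $\E\eta_Q^+\ge1/8$.

For each start $s$ define a chain of intervals by
\[
Q_K=[s,s+\ell),\qquad
Q_{k-1}=\begin{cases}Q_k^1&\text{if }\eta_{Q_k}>0,\\ Q_k^3&\text{otherwise.}\end{cases}
\]
Call $Q_K,\dots,Q_1$ \emph{active}, and let $\alpha_Q$ be the indicator of the event that $Q$ is active. Distinct active intervals of the same length are disjoint. Any two distinct active intervals $Q,Q'$ satisfy $Q^4\cap Q'^4=\emptyset$.

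By downward induction on $k$, the event ``$s$ is a start and $Q_k=Q$'' depends only on the signs to the right of $Q$. Hence so does $\alpha_Q$. Moreover $\E\alpha_Q=\mu(G)$ for all $Q$. This is clear for $k=K$. For smaller $k$ it follows from
\[
\alpha_Q=\alpha_P1_{\{\eta_P>0\}}+\alpha_{R}1_{\{\eta_{R}\le0\}},\qquad\text{where }P^1=Q=R^3,
\]
because $\alpha_P$ is independent of $\eta_P$, and likewise for $R$.

Put $\zeta_Q=\alpha_Q\eta_Q$ and define
\[
f_k=\sqrt\ell\sum_{|Q|=5^k}c_Q(0)\zeta_Q,\qquad\text{so that}\qquad
f_k\circ T^n=\sqrt\ell\sum_{|Q|=5^k}c_Q(n)\zeta_Q\quad(n\in\mathbb Z).
\]
Let $E_k$ be the event that $0$ lies in an active interval of length $5^k$. Both $f_k$ and $E_k$ depend only on signs with non-negative indices. The sets $E_k$ increase with $k$, and $\mu(E_k)=5^k\mu(G)\le5^{k-K}$.

\emph{Proof of (i).} The function $\T^nf_k$ is the conditional expectation of $f_k\circ T^{-n}$ given $(\xi_i)_{i\ge0}$. Consider an interval $Q$ containing $-n$. If $Q$ consists of negative integers, the conditional expectation of $\zeta_Q$ is zero; this is always the case when $n\ge5^k$. Otherwise $0\in Q$, and the conditional expectation is bounded in modulus by $2\alpha_Q$. Hence $|\T^nf_k|\le2\sqrt\ell\,b^{-1}1_{E_k}$.

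If $c_Q(0)\ne0$, then $d_n\zeta_Q=\alpha_Qd_n\eta_Q$ for $n\in Q^4$, and $d_n\zeta_Q=0$ for the other $n$. Hence $|d_nf_k|\le\sqrt\ell\,b^{-3/2}1_{E_k}$.

\emph{Proof of (ii).} The $\zeta_Q$, of all lengths, are pairwise orthogonal. Indeed, let $Q\ne Q'$. If $Q^4$ meets $Q'^4$, then $\zeta_Q\zeta_{Q'}=0$. If $Q^4$ lies to the left of $Q'^4$, then $\eta_Q$ is centred and independent of $\alpha_Q\zeta_{Q'}$. Since $\|\zeta_Q\|_2^2\le4/\ell$, Parseval's identity gives
\[
\|S(f,a)\|_2^2\le4\sum_Q\Big|\sum_na_nc_Q(n)\Big|^2\le4\|a\|^2\sup_{|\theta|\le\pi}\sum_k\chi_k(\theta)^2.
\]
Here, with $b=5^{k-1}$,
\[
\chi_k(\theta)=|1-e^{2ib\theta}|\cdot\Big|\frac1b\sum_{j<b}e^{ij\theta}\Big|\le\min\Big(2b|\theta|,\frac{2\pi}{b|\theta|}\Big).
\]
So the supremum is bounded by an absolute constant.

\emph{Proof of (iii).} The events ``$s$ is a start'', $0\le s<\ell$, are disjoint and have total measure at least $1/8$. Condition on one of them, and let $Q_0=\{t\}$ be the last interval of the chain of $s$. No other chain meets $[s,s+\ell)$. The sum $\sum_{s\le n<t}c_{Q_k}(n)$ equals $1$ if $t\in Q_k^1$, and $0$ if $t\in Q_k^3$. Therefore
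\[
S_t(f,a)-S_s(f,a)=\sum_k\epsilon_k\eta_{Q_k}^+.
\]
This variable takes values in $[0,2\sum\epsilon_k]$, and its conditional mean is at least $\frac18\sum\epsilon_k$. So it is at least $\frac1{16}\sum\epsilon_k$ with conditional probability at least $1/32$. Since $|S_t-S_s|\le2S^*$, we obtain (iii).
\end{proof}

To pass to a single divergent series we use a category argument. Write $\|a\|_v^2=\sum|a_n|^2v_n$, where $v_n\ge1$, and let $\ell^2(v)$ be the corresponding space.

\begin{lemma}\label{baire}
Let $\mathcal E$ be a Banach space continuously embedded in $L^2(\mathbb T)$, such that $\xi_0\in\mathcal E$ and $A(f)<\infty$ for all $f\in\mathcal E$. Suppose that for every $\lambda$ there are non-zero $f\in\mathcal E$ and $a\in\ell^2(v)$ with
\[
\mu\big(S^*(f,a)>\lambda\|f\|_{\mathcal E}\|a\|_v\big)\ge2^{-8}.
\]
Then there are $f\in\mathcal E$ and $a\in\ell^2(v)$ such that $\{f\circ T^n\}$ is a Riesz system and $S^*(f,a)=\infty$ a.e.
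\end{lemma}

\begin{proof}
Suppose that $S^*(f,a)<\infty$ a.e. for all pairs $(f,a)$. The sets
\[
\{(f,a):\mu(S^*(f,a)>m)\le2^{-11}\},\qquad m\ge1,
\]
are closed and cover $\mathcal E\times\ell^2(v)$. By Baire's theorem one of them contains a ball, with centre $(f_0,a^0)$ say. By bilinearity, $S_N(f,a)$ is a signed sum of the values of $S_N$ at the four pairs $(f_0+f,a^0+a)$, $(f_0+f,a^0)$, $(f_0,a^0+a)$ and $(f_0,a^0)$. Hence $\mu(S^*(f,a)>4m)\le2^{-9}$ for all small $(f,a)$. By homogeneity this contradicts the hypothesis.

So for some pair, $S^*(f,a)=\infty$ on a set of positive measure. This is a tail event, so it has full measure. Finally replace $f$ by $f+(A(f)+1)\xi_0$. This function generates a Riesz system, and the divergence persists because $\sum a_n\xi_n$ converges a.e.
\end{proof}

\subsection{Proof of Theorem \ref{orlicz}}
Let $\mathcal E$ be the space normed by $A(f)+H(f)$, where $H(f)$ is the best constant in (C$_\Psi$). It is complete, because this norm dominates $\|f\|_2$ and is lower semicontinuous on $L^2$. By Proposition \ref{constr} and Lemma \ref{baire} with $v=1$, it suffices to choose $K$ and $(\epsilon_k)$ with $\sum\epsilon_k$ arbitrarily large and $H(f)$ bounded.

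Convexity gives $\Psi(st)\le s^2\Psi(t)$ for $0\le s\le1$. For $i\ge0$, let $j_i$ be the least integer with $5^{j_i}\ge\Psi(3^i)$. Since $\Psi(3t)\ge9\Psi(t)$, we have $0=j_0<j_1<\cdots$. Given $m$, take $K=j_m+1$ and $k_i=K-j_i$. Put
\[
\epsilon_{k_i}=3^i5^{-j_i/2}\le1\qquad(0\le i\le m),
\]
and let the other $\epsilon_k$ be zero. Then $\sum\epsilon_k\ge5^{-1/2}\sum_{i\le m}3^i\Psi(3^i)^{-1/2}$. This tends to infinity with $m$, because \eqref{int} fails.

By Proposition \ref{constr} (i), for any finite $a$,
\[
\Big|\sum_na_n\T^nf\Big|\le CY,\qquad Y=\sum_{i\le m}3^i\gamma_i1_{E_{k_i}},\qquad
\gamma_i=5^{-k_i/2}\sum_{n<5^{k_i}}|a_n|.
\]
The Cauchy--Schwarz inequality gives $\gamma_i\le\sum_{0\le s\le k_i}5^{(s-k_i)/2}\|a1_{[5^{s-1},5^s)}\|$, where the block for $s=0$ is understood to be $\{0\}$. Hence $\|\gamma\|\le C\|a\|$.

The sets $E_{k_i}$ decrease with $i$, and $\mu(E_{k_i})\le1/\Psi(3^i)$. At a point where $i$ is the last index such that $E_{k_i}$ contains it, $Y=3^i\gamma_i'$ with $\gamma'_i=\sum_{s\le i}3^{s-i}\gamma_s$. We have $\|\gamma'\|\le\frac32\|\gamma\|$ and
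\[
\E\Psi(Y/\|\gamma'\|)\le\sum_{i\le m}\frac{\gamma_i'^2}{\|\gamma'\|^2}\,\Psi(3^i)\,\mu(E_{k_i})\le1.
\]
Thus $H(f)\le C$. \qed

\subsection{Proof of Theorem \ref{weyl} (ii) and of Corollary \ref{table}}
We treat two cases together:
\[
\beta=\tfrac12,\quad\nu_n(f)=\|\T^nf\|_p;\qquad\text{or}\qquad\beta=1,\quad\nu_n(f)=\|d_nf\|_p.
\]
Define $\Lambda$ by \eqref{Lambda}, with $m^\beta r_m$ in place of $m^{1/2}r_m$. We may assume $r_1\le1$, since rescaling $(r_n)$ changes $\Lambda$ by a bounded factor. Let $\mathcal E$ be the Banach space with norm
\[
\|f\|_p+A(f)+\sup_{n\ge1}\nu_n(f)/r_n.
\]
We claim that, whenever $\Lambda(n)$ is large enough, $K$ and $(\epsilon_k)$ can be chosen in Proposition \ref{constr} so that
\begin{equation}\label{claim}
2\ell\le n,\qquad\|f\|_{\mathcal E}\le C,\qquad\sum_k\epsilon_k\ge c\Lambda(n).
\end{equation}
Part (i) of that proposition gives $\nu_i(f_k)=0$ for $i\ge5^k$. For all $i$ it gives $\nu_i(f_k)\le C5^{-\beta k}$ if $p=2$, and $\nu_i(f_k)\le C5^{K/2-(\beta+1/2)k}$ for every $p$.

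\emph{The case $p=2$.} Let $K$ be the largest integer with $2\cdot5^K\le n$. Put $\rho_k=\min(5^{-\beta k},r_{5^k})$ for $1\le k\le K$ and $\rho_{K+1}=0$, and take
\[
\epsilon_k=5^{\beta k}(\rho_k-\rho_{k+1})\in[0,1].
\]
Then $\|f\|_2\le A(f)\le C$ and $\nu_i(f)\le C\sum_{5^k>i}(\rho_k-\rho_{k+1})\le Cr_i$. Summation by parts gives
\[
\sum_k\epsilon_k\ge(1-5^{-\beta})\sum_{k=1}^K\min(1,5^{\beta k}r_{5^k}).
\]
The terms of the sum defining $\Lambda$ are non-increasing and at most $1/m$. So the right side is at least $c\Lambda(n)-C$, which proves \eqref{claim}.

\emph{The case $p>2$.} Let $m\le n$ maximize $m^\beta r_m$, and call the maximum $w$. Since $w\le m$, the integer $m$ is large. Let $K$ be the largest integer with $2\cdot5^K\le m$, so that $w/10\le\ell^\beta r_\ell\le\ell$. Let $M$ be the largest integer with $25^M\le\ell^\beta r_\ell$. Then $c\Lambda(n)\le M\le K/2$.

Take $\epsilon_k=1$ for $K-M<k\le K$, and $\epsilon_k=0$ otherwise. We get $\|f\|_\infty\le C5^{M-K/2}\le C$. Also $\nu_i(f)=0$ for $i\ge\ell$, while for $1\le i<\ell$,
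\[
\nu_i(f)\le C\ell^{-\beta}5^{(\beta+1/2)M}\le Cr_\ell\le Cr_i.
\]
This proves \eqref{claim}.

The sequence $a$ of Proposition \ref{constr} (iii) satisfies $\|a\|_v^2\le2v_n$. If $\Lambda(n)^2/v_n$ is unbounded, \eqref{claim} shows that the hypothesis of Lemma \ref{baire} holds. For $\beta=1/2$ this proves Theorem \ref{weyl} (ii).

Finally take $v=1$, with either value of $\beta$. If $p>2$, then $\Lambda$ is bounded exactly when $r_n=O(n^{-\beta})$. If $p=2$, Cauchy condensation shows that $\Lambda$ is bounded exactly when $\sum n^{\beta-1}r_n<\infty$. Every $f\in\mathcal E$ has zero mean, because $A(f)<\infty$, and so $\E^\infty f=0$. This proves necessity in all four cases of Corollary \ref{table}. \qed

\end{document}
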